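# Role of Round-off and Symmetry in a Provably Secure Chaotic Pseudo-Random Bit Generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellicer-Lostao and López-Ruiz built a pseudo-random bit generator on two symmetrically coupled logistic maps with $\lambda\in[1.032,1.0843]$ and supported it by statistical testing. Here security reductions are given for the same maps, computed in rounded fixed-point arithmetic and observed through a coarse partition. The keys are placed along a stable manifold, so that they act only through round-off errors. Under the Learning With Errors assumption, and for almost all $\lambda$ in that range, the computed itinerary is indistinguishable from that of an exact orbit with a truly random initial point, even when it is much longer than the key. The same holds for the Hénon map near its canonical parameters. The symmetry of the logistic system then yields a generator that passes every polynomial-time test, with no hypothesis on the attractor. The results are asymptotic, and the precision required is far beyond practical use.

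## 1 Introduction

A Pseudo-Random Bit Generator (PRBG) for cryptography must expand a short key into a long string that no efficient test can tell from a random one. Many chaotic designs iterate a map in finite precision and report which cell of a partition the orbit visits. Suneel [2] did this with the Hénon map. Pellicer-Lostao and López-Ruiz [1] carried his method over to the coupled logistic Systems A and B of [3], added a *symmetry-swap* of the coordinates, and reported that the output passes the Diehard and NIST suites.

Such evidence does not establish security. Everett [4] breaks several chaotic generators and calls for reductions to well-studied problems. The generators of Bahi et al. [5] have a reduction, but only when fed by a generator that is already secure. The exact-orbit generators of Saito and Yamaguchi [6] avoid round-off but have no reduction. The Blum–Blum–Shub generator [7] rests on modular arithmetic instead of real dynamics. We know of no published reduction for the coarse itinerary of the maps in [1,2].

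This paper proves two things under the Learning With Errors (LWE) assumption.

1. **The computed generator is as good as the ideal one** (Theorems 1 and 2). Chaotic designs tacitly assume that a computed orbit from a short key looks like a random real orbit. For suitably placed keys and almost all parameters, this is true for the Hénon map and for Systems A and B.
2. **Systems A and B give a secure PRBG** (Theorem 3). Each bit is the side of the diagonal reached by one computed orbit. No assumption of mixing or ergodicity is made.

Several ingredients have precedents. Vladimirov [8], extending work of Voevodin, proved that the round-off errors of a generic linear map are independent and uniform when the initial point ranges over large boxes; see also [9]. Proposition 1 below is a computational counterpart, in which the errors far outnumber the bits of the key. Mosbach and Turner [10] studied how a saddle amplifies round-off, modelling the errors as random. Round-off was proposed for encryption, without a reduction, in [11]. Lemma 1 is a form of the modulus–dimension trade-off of Brakerski et al. [14], and the idea that rounding can replace LWE noise is from [15].

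Section 2 fixes the model and Section 3 the notion of test. Section 4 develops the method and applies it to the Hénon map. Section 5 treats the maps of logistic type, Section 6 returns to the swap and the mixing rule of [1], and Section 7 concludes.

## 2 Chaotic Random Bit Generation

Let $b$ be the key length. The number $n\ge0$ of observed steps and the number $m$ of runs are polynomially bounded functions of $b$. Put

$$\rho=2^{-(3n+2b)},\quad k=23(3n+2b),\quad L=30k^3,\quad R=2L,\quad B=10R,\quad \varepsilon=2^{-B}.$$

We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance to the nearest integer or integer point. Throughout, $b$ is large, and constants in $O(\cdot)$ do not depend on $b$, $n$, the key or the map parameters.

Let $T$ be a planar polynomial map whose coefficients are multiples of $\varepsilon$. A *digital orbit* obeys $\hat z_{t+1}=[T(\hat z_t)]$, where $[\cdot]$ rounds both coordinates, by the same rule, to the nearest multiple of $\varepsilon$.

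The *public data* consist of $T$, a transient length $N$, and an independently drawn pair $(z_0,V)\in\varepsilon\mathbb Z^2\times\mathbb Z^2$ for each run. The key $s$ is uniform in $\{0,\dots,2^b-1\}$ and is shared by all runs. A run starts at

$$\hat z_0=z_0+\varepsilon sV. \tag{1}$$

A square $\Omega$ is cut into cells by a fixed number of lines with efficiently computable coefficients. The *itinerary* lists the cells visited at times $N,\dots,N+n$. It ends with a stop symbol if the orbit leaves $\Omega$.

An *ideal run* uses no key and no rounding. It is the exact orbit of

$$z^*=z_0+\varepsilon\xi,\qquad \xi=\sum_{t=1}^kM^{-t}e_t. \tag{2}$$

Here $M$ is a matrix specified with the generator, and the $e_t$ are independent and uniform in $[-\frac12,\frac12)^2$, drawn afresh for each run. Thus $z^*$ has a density in the plane.

Let $\delta$ be the probability that an observed point of an ideal run lies within $2^{-b}$ of a dividing line or of $\partial\Omega$.

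## 3 Statistical Tests

A *test* is any family of circuits of size polynomial in $b$. It always receives the public data. Its *advantage* between two distributions is the difference of its acceptance probabilities. A quantity is *negligible* if it decays faster than every inverse power of $b$. Circuits handle real numbers through polynomially many digits, and the truncation errors are absorbed by the margins below.

**Definition.** A generator is *faithful* if every test has advantage at most $m\delta$, plus a negligible term, between the $m$ digital itineraries and the $m$ ideal ones.

**Assumption (LWE).** For each constant $a$ there is a polynomially bounded modulus $q(D)\ge D^a$ with the following property. Polynomially many samples $(A,\langle A,S\rangle+e \bmod q)$ are indistinguishable from uniform pairs. Here each $A$ is uniform in $\mathbb Z_q^D$, and the errors $e$ and the entries of the common secret $S$ are independent rounded Gaussians of width $O(\sqrt D)$.

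This is the standard assumption in its short-secret form [13]. It follows from the worst-case quantum hardness of approximating lattice problems within polynomial factors [12].

**Lemma 1** (after [14]). *Assume LWE, and let $h$ and $1/\eta$ be polynomially bounded. There is a distribution of $s$ and pairs $(\alpha_i,\omega_i)\in(\mathbb R/\mathbb Z)^2$, $i\le h$, such that:*

- *$(s,\alpha_1,\dots,\alpha_h)$ is within negligible statistical distance of uniform;*
- *$\|\omega_i-s\alpha_i\|\le\eta$ for all $i$, except with negligible probability;*
- *the pairs are indistinguishable from independent uniform pairs.*

*Proof.* Take $D=\lfloor\sqrt b\rfloor$ and $q\ge(D+1)^2/\eta$. Draw one uniform key $s''$. From each sample $(A,c)$, with fresh uniform $\upsilon,\upsilon'\in[0,1)$, form

$$\alpha=\sum_{i=1}^DA_iq^{-i}+q^{-D}\upsilon,\qquad \omega=\frac{c+\upsilon'}{q}+s''\alpha \bmod 1.$$

Uniform samples give uniform pairs, which proves the last claim.

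For LWE samples, put $s=s'+s''$ with $s'=\sum_iS_iq^{i-1}$. Except with negligible probability, all $|S_i|$ and $|e|$ are at most $D$. Since $\|q^{i-1}\alpha-A_i/q\|\le1/q$, we get $\|\omega-s\alpha\|\le(D^2+D+1)/q\le\eta$. Finally $|s'|\le Dq^D\le2^{b/2}$, so $s$ is nearly uniform given the $\alpha$'s. ∎

The next lemma, an algorithmic form of Kronecker's theorem, will plant the numbers $\alpha_i$ in the vector $V$.

**Lemma 2.** *Let $\beta_1,\dots,\beta_h$ be rationals with $\|\sum n_i\beta_i\|\ge2^{-L}$ for all integer vectors satisfying $0<\max|n_i|\le2^{h+g}$. Given rationals $u_i$, one can find in polynomial time an integer $W$ with $|W|\le2^{L+h}$ and $\|W\beta_i-u_i\|\le2^{-g}$ for all $i$.*

*Proof.* Put $\theta=2^{-L-h-g}$, and consider the lattice generated by $(\theta,\beta_1,\dots,\beta_h)$ and $\{0\}\times\mathbb Z^h$. Its dual vectors are $((n_0-\sum n_i\beta_i)/\theta,n_1,\dots,n_h)$ with integer $n_i$. By hypothesis, the nonzero ones have Euclidean length at least $2^{h+g}$.

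Compute an LLL-reduced basis [16], with Gram–Schmidt lengths $l_1,\dots,l_{h+1}$. These satisfy $l_i^2\le2^{h+1-i}l_{h+1}^2$. Also $1/l_{h+1}$ is the length of a nonzero dual vector, so $l_{h+1}\le2^{-h-g}$.

Babai's algorithm [17] returns a lattice point within $\frac12(\sum l_i^2)^{1/2}\le2^{-g}$ of $(0,u_1,\dots,u_h)$. Its first coordinate is $W\theta$ for an integer $W$ with the stated properties. ∎

## 4 Pseudo-Random Bit Generation based on the Hénon Map

### 4.1 Round-off near a fixed point

**Proposition 1.** *Assume LWE. Let $T$ be 8-Lipschitz on $\Omega$, let $M$ be invertible with norm at most 3, and let $N$ be polynomially bounded. Suppose that ideal orbits stay in a fixed bounded set up to time $N$, and that the following conditions hold.*

- **(C1)** *A polynomial-time algorithm turns independent uniform points $u_1,\dots,u_k\in\mathbb R^2/\mathbb Z^2$ into a pair $(z_0,V)$ that has the prescribed distribution and satisfies $\|M^tV-u_t\|\le2^{-k}$ for all $t$, up to events of negligible probability.*
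- **(C2)** *For every key, the vectors $r_t$ defined by*
$$\hat z_t=T^t(z_0)+\varepsilon(sM^tV+r_t) \tag{3}$$
*satisfy $|r_{t+1}-Mr_t|\le\frac12+2^{-k}$ for $t<k$.*
- **(C3)** *For every key, and every $\xi$ of the form (2) with $|M^k\xi-r_k|\le1$, we have $|\hat z_N-T^N(z^*)|=O(\rho)$.*

*Then the generator is faithful.*

*Proof.* Fix $\eta$ with $1/\eta$ polynomially bounded. We build a simulator that does not know the key.

It takes $2km$ pairs from Lemma 1, with accuracy $\eta/2$. For each run it groups $2k$ of them into points $u_t,\omega_t\in\mathbb R^2/\mathbb Z^2$ and obtains $(z_0,V)$ from (C1). It then sets $\tilde r_0=0$ and $\tilde r_t=M\tilde r_{t-1}+e_t$, where $e_t\in[-\frac12,\frac12)^2$ is determined by

$$\tilde r_t\equiv-T^t(z_0)/\varepsilon-\omega_t \pmod{\mathbb Z^2}.$$

With these $e_t$ it forms $z^*$ by (2), so that $M^k\xi=\tilde r_k$. It computes the orbit of $z^*$ to accuracy $2^{-b}/8$, which takes polynomial time, and outputs the itinerary.

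The simulator raises an *alarm* if some $|e_t|>\frac12-6\eta$. It also does so if a computed observed point is within $2^{-b}/2$ of a dividing line or of $\partial\Omega$.

*Uniform pairs.* The $e_t$ are then uniform, and independent of each other and of the public data. So the $z^*$ are ideal initial points. The alarm has probability at most $m\delta+24km\eta$, up to a negligible term, and without it the output consists of the ideal itineraries.

*Pairs from Lemma 1.* The key and the public data now have the correct joint distribution, up to a negligible distance, and

$$\|\omega_t-sM^tV\|\le\eta/2+2^{b-k}\le\eta.$$

Since $\hat z_t/\varepsilon$ is an integer point, (3) gives $\|\tilde r_t-r_t\|\le\eta$.

Suppose there is no alarm. If $|\tilde r_t-r_t|\le\eta$, then (C2) gives

$$|\tilde r_{t+1}-r_{t+1}|\le3\eta+(\tfrac12-6\eta)+(\tfrac12+2^{-k})<1-\eta.$$

This difference is also within $\eta$ of $\mathbb Z^2$, so it is at most $\eta$. By induction from $r_0=0$, we obtain $|\tilde r_k-r_k|\le\eta$.

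By (C3) and the Lipschitz bound, the digital orbit is within $O(8^n\rho)=O(2^{-2b})$ of the orbit of $z^*$ at all observed times. Hence the simulator outputs exactly the digital itineraries.

*Comparison.* Given a test, consider the events "alarm" and "no alarm, and the test accepts the output". Both are efficiently decidable, so their probabilities in the two cases differ negligibly. The advantage of the test is therefore at most $m\delta+24km\eta$ plus a negligible term. As $\eta$ is an arbitrary inverse polynomial, the proposition follows. ∎

### 4.2 Passage by a saddle

**Lemma 3.** *Consider a smooth map*
$$w'=F(w,d),\qquad d'=d\,\gamma(w,d),$$
*with $F(0,0)=0$ and $|\partial_wF(0,0)|<1<|\mu|$, where $\mu=\gamma(0,0)$. The following holds for every small enough constant $c>0$.*

*Let $0<E\le c$ and $\rho\le1$, and let $J$ be the largest integer with $E|\mu|^J\le c$. Take two sequences that follow the map with errors at most $\rho E$ per step. Suppose both start with $|w_0|\le c$ and $|d_0|\le E$, and that initially they differ by at most $\rho$ in $w$ and $\rho E$ in $d$.*

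*Then both stay within $O(c)$ of the origin up to time $J$, and they differ by $O(\rho)$ at time $J$. For an exact orbit, $d_J=\kappa\mu^Jd_0$ with $\kappa\in[\frac12,2]$.*

*Proof.* Near the origin, $|\partial_wF|\le\theta<1$. Put $a_t=E|\mu|^t$. Then $\sum_{t\le J}a_t=O(c)$ and $JE=O(c)$. Let $C_0=2|\mu|/(|\mu|-1)$.

Suppose $|d_i|\le C_0a_i$ for all $i<t$. Summing the inequality $|w_{i+1}|\le\theta|w_i|+O(|d_i|)+E$ gives $\sum_{i\le t}|w_i|=O(c)$. For small $c$, every product of consecutive factors $\gamma(w_i,d_i)/\mu$ with $i<t$ therefore lies in $[\frac12,2]$. Hence

$$|d_t|\le2a_t\Big(1+\sum_{i\ge1}|\mu|^{-i}\Big)=C_0a_t.$$

Induction proves the first and last claims.

Let $\Delta_t$ be the difference of the two sequences in $w$, and $a_t\Lambda_t$ their difference in $d$, both in absolute value. Then

$$\Delta_{t+1}\le\theta\Delta_t+O(a_t\Lambda_t)+2\rho E,$$
$$\Lambda_{t+1}\le|\gamma(w_t,d_t)/\mu|\,\Lambda_t+O(\Delta_t+a_t\Lambda_t)+2\rho|\mu|^{-t-1}.$$

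With $\Lambda=\max_t\Lambda_t$, the first inequality gives $\sum_t\Delta_t=O(\rho+c\Lambda)$. The second then gives $\Lambda=O(\rho+c\Lambda)$. For small $c$ it follows that $\Lambda=O(\rho)$ and $\Delta_J=O(\rho)$. ∎

The constants are uniform over compact families of such maps.

### 4.3 Pseudo-Random Bit Generator

Let $T(x,y)=(1-ax^2+y,\ \beta x)$, with $(a,\beta)$ in a small fixed square around $(1.4,0.3)$. This map is 8-Lipschitz on $\Omega=[-2,2]^2$.

It has a saddle $Q$ with $x_Q\approx0.63$. The matrix $M=DT(Q)$ has norm below 3, eigenvalues $\nu\approx0.16$ and $\mu\approx-1.92$, and stable eigenvector $(1,-\mu)$.

Call $(a,\beta)\in\varepsilon\mathbb Z^2$ *admissible* if

$$|p_1(\nu)+\mu p_2(\nu)|\ge2^{1-L}$$

for all integer polynomials $p_1,p_2$, not both zero, of degree at most $k$ and with coefficients at most $2^{6k}$ in absolute value.

For admissible parameters, Lemma 2 applies, with $h=2k+1$ and $g=3k$, to the $B$-digit truncations of $\nu^t$ $(1\le t\le k)$ and $-\mu\nu^t$ $(0\le t\le k)$. For each run, draw uniform points $u_1,\dots,u_k$ and find an integer $W$, with $|W|\le2^{L+2k+1}$, such that

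$$\|\nu^tW(1,-\mu)-u_t\|\le2^{1-3k}\quad(1\le t\le k),\qquad \|\mu W\|\le2^{1-3k}.$$

Let $V$ be the integer point nearest to $W(1,-\mu)$, and let $z_0=[Q]$.

**Theorem 1.** *In every subsquare of side at least $2^{-k}$, all but a fraction $2^{-k}$ of the parameters in $\varepsilon\mathbb Z^2$ are admissible. Assume LWE. For admissible parameters there is an $N=O(k^3)$ for which this generator is faithful.*

*Proof. Admissibility.* We use the following fact: a nonzero integer polynomial of degree at most $k$ has modulus at least $\tau^k$ at distance at least $\tau\le1$ from its roots.

Fix $p_1,p_2$ with $p_2\ne0$, and suppose $|p_1(\nu)+\mu p_2(\nu)|<2^{2-L}$. Then either $\nu$ is within $2^{-L/2k}$ of a root of $p_2$, or $\mu$ lies in an interval of length $2^{3-L/2}$ determined by $\nu$. These points $(\nu,\mu)$ have area $O(k2^{-15k^2})$. For $p_2=0$ the same bound follows from the roots of $p_1$. There are at most $2^{13k^2}$ pairs of polynomials.

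The map $(a,\beta)\mapsto(\nu,\mu)$ is a local diffeomorphism, since it is inverted by

$$\beta=-\nu\mu,\qquad 2ax_Q=-(\nu+\mu),\qquad a=ax_Q(1-\beta+ax_Q).$$

Moving the parameters by $\varepsilon$ changes $p_1(\nu)+\mu p_2(\nu)$ by less than $2^{-L}$. So the grid cells of the inadmissible parameters have total area $O(k2^{-2k^2})$, which proves the first claim.

*(C1).* We have $V=W(1,-\mu)+O(2^{-3k})$. Hence $M^tV=\nu^tW(1,-\mu)+O(3^k2^{-3k})$ for $t\le k$.

*(C2).* Up to time $k$, the digital orbit and the orbits of $z_0$ and $z^*$ stay within $2^R\varepsilon$ of $Q$. The quadratic terms of $T$ therefore contribute $O(2^{2R}\varepsilon^2)=O(2^{-8R}\varepsilon)$ per step, while rounding contributes at most $\varepsilon/2$.

*(C3).* The same estimate gives $T^k(z^*)=T^k(z_0)+\varepsilon M^k\xi+O(\varepsilon)$. By (3),

$$\hat z_k-T^k(z^*)=\varepsilon sM^kV+O(\varepsilon).$$

The unstable component of $sM^kV$ is $O(2^b|\mu|^k2^{-3k})=O(1)$. That of $T^k(z^*)-Q$ is $O(|\mu|^k\varepsilon)$.

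Take smooth coordinates $(w,d)$ at $Q$, tangent to the eigenvector coordinates, in which the local stable manifold is $d=0$. The map then has the form of Lemma 3. At time $k$ both points have $d=O(|\mu|^k\varepsilon)$. They differ by $O(\varepsilon)$ in $d$ and by $O(2^R\varepsilon)$ in $w$.

Since $|\mu|^{-k}\le\rho$, Lemma 3 applies with $E$ a constant multiple of $|\mu|^k\varepsilon$ and $\rho$ replaced by a constant multiple of itself. Take $N=k+J$. The lemma also shows that every ideal orbit is bounded up to time $N$, and Proposition 1 completes the proof. ∎

## 5 Pseudo-Random Bit Generation based on two-dimensional chaotic maps of logistic type

### 5.1 Geometry

System A is

$$T(x,y)=\big(\lambda(3y+1)x(1-x),\ \lambda(3x+1)y(1-y)\big),\qquad 1.032\le\lambda\le1.0843.$$

It is 8-Lipschitz on $\Omega=[0,1]^2$, and $\lambda^8<2<\lambda^{23}$. In the coordinates $v=(x+y)/2$ and $d=(x-y)/2$ it reads

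$$v'=f(v)-\lambda(4-3v)d^2,\qquad d'=\frac\lambda3\,d\,\big(4-(3x+1)(3y+1)\big), \tag{4}$$

where $f(v)=\lambda(3v+1)v(1-v)$.

On $[0.45,0.75]$ the function $f/\lambda$ is concave, with values between $0.5816$ and $0.674$. So $f$ maps this interval into $[0.6,0.731]$, where $|f'|\le0.96$. The corresponding diagonal points thus converge to the fixed point $P4=(p,p)$. Its transverse multiplier is

$$\mu=\tfrac\lambda3\big(4-(3p+1)^2\big)<-1.3.$$

Lemma 3 therefore applies with $w=v-p$. Fix its constant $c$.

The construction of Section 4.3 fails at $P4$. The stable direction is $(1,1)$, so the key would not make the two rounding errors independent. We generate the errors at the origin instead, where $M=DT(0)=\lambda\,\mathrm{Id}$, and carry them to $P4$ along its stable manifold.

The eigenvalues at the origin are expanding and nonresonant. Poincaré's theorem [18] gives an analytic map $\Phi$, depending analytically on $\lambda$, with

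$$\Phi(\lambda\zeta)=T(\Phi(\zeta)),\qquad \Phi(\zeta)=\zeta+O(|\zeta|^2)\ \text{ near }0.$$

The first identity extends $\Phi$ to the whole plane, and $\Phi(\zeta)=\lim_iT^i(\lambda^{-i}\zeta)$ with geometric convergence. So $\Phi$ commutes with the swap $\sigma(x,y)=(y,x)$ and preserves the diagonal and the axes. Fix a ball around $0$ on which $\Phi$ is invertible.

**Lemma 4.** *The range of $\lambda$ is covered by finitely many intervals with the following property. For each interval there are an integer $j$, a square $U$ of nonzero vectors of norm at most 1, and an arc $\mathcal C$ inside that ball, depending analytically on $\lambda$, such that:*

1. *$T^j\circ\Phi$ maps $\mathcal C$ into the diagonal, within $c/2$ of $P4$;*
2. *$H=d\circ T^j\circ\Phi$ has nonzero gradient on $\mathcal C$;*
3. *$\mathcal C$ has nonzero curvature, and each vector of $U$ is tangent to it at exactly one point.*

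*Proof.* By (4), the hyperbola $\Gamma:\ (3x+1)(3y+1)=4$ is mapped into the diagonal. It crosses the diagonal transversally at $(\frac13,\frac13)$.

On $(0,\frac13]$ we have $f(v)>v$ and $f'(v)>0$. So this crossing point has a backward orbit along the diagonal that tends to $0$. By (4), $DT$ is invertible at its preimages on that orbit. Hence $(\frac13,\frac13)=\Phi(\zeta^\circ)$ for some $\zeta^\circ=(t^\circ,t^\circ)$ with $t^\circ>0$, and $D\Phi(\zeta^\circ)$ is invertible.

Near $\zeta^\circ$, the set $\Phi^{-1}(\Gamma)$ is thus an analytic curve, symmetric under $\sigma$ and transversal to the diagonal. If it were straight, it would lie on the line $\zeta_1+\zeta_2=2t^\circ$. By analyticity, $\Phi$ would map that whole line into $\Gamma$. However, $\Phi(2t^\circ,0)=(x,0)$ with $0\le x\le1-1/\lambda$, because that segment of the axis is invariant, and such a point is not on $\Gamma$.

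So the curve has a short subarc near $\zeta^\circ$, off the diagonal, with nonzero curvature. By (4), $d\circ T\circ\Phi$ vanishes on it with nonzero gradient. Its image under $T\circ\Phi$ lies on the diagonal near $v=f(\frac13)=4\lambda/9\in(0.45,0.75)$. Further iterates converge to $P4$, and the factor multiplying $d$ in (4) never vanishes along them.

Scaling the subarc by a negative power of $\lambda$ moves it into the ball without changing its tangent directions. This gives 1–3 for one value of $\lambda$. The implicit function theorem extends them to nearby values, and compactness gives the finite cover. ∎

### 5.2 Pseudo-Random Bit Generator

Call $\lambda\in\varepsilon\mathbb Z$ *admissible* if $|p_1(\lambda)|\ge2^{-L}$ for every nonzero integer polynomial $p_1$ of degree at most $k$ with coefficients at most $2^{3k}$ in absolute value.

Put $K=46R$, so that $2^{2R}\le\lambda^K\le2^{6R}$. The public pair of a run is chosen as follows.

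1. Draw $V$ uniformly from the integer points of $2^RU$. Redraw if $\gcd(V_1,V_2)>2^{R/2}$, an event of probability $O(2^{-R/2})$.
2. Let $\zeta_V\in\mathcal C$ be the point with tangent $V$.
3. Choose $z_0\in\varepsilon\mathbb Z^2$ such that
$$z_0=\Phi(\lambda^{-K}\zeta_V)+\varepsilon\big(\tau V+O(\rho)\big),\qquad|\tau|\le1. \tag{5}$$

The last step is possible because the lines parallel to $V$ through integer points are spaced $O(\gcd(V_1,V_2)/|V|)=O(\rho)$ apart. Each such line contains an integer point in every segment of length $|V|$, and Euclid's algorithm finds one. The limit formula for $\Phi$ and Newton's method give $\zeta_V$ to $2B$ digits in polynomial time.

**Theorem 2.** *In every subinterval of $[1.032,1.0843]$ of length at least $2^{-k}$, all but a fraction $2^{-k}$ of the values $\lambda\in\varepsilon\mathbb Z$ are admissible. Assume LWE. For admissible $\lambda$ there is an $N=O(k^3)$ for which this generator is faithful.*

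*Proof. Admissibility.* There are at most $2^{4k^2}$ polynomials. Each excludes at most $k$ intervals of length $2^{1-30k^2}$, which gives the first claim.

*(C1).* Draw $V^{(0)}$ uniformly from $2^RU\cap\mathbb Z^2$. Apply Lemma 2 in each coordinate, with $h=g=k$, $\beta_t=\lambda^t$ and targets $u_t-\lambda^tV^{(0)}\bmod1$. This gives $W\in\mathbb Z^2$ with $|W|\le2^{L+k}$ such that $V=V^{(0)}+W$ satisfies $\|\lambda^tV-u_t\|\le2^{-k}$.

The targets are uniform and independent of $V^{(0)}$, so $W$ is independent of $V^{(0)}$ too. Hence $V$ is within statistical distance $O(2^{L+k-R})$ of uniform. Steps 2 and 3 then produce $z_0$.

*(C2).* Up to time $k$, the orbit of $z_0$ stays within $O(2^{k-2R})$ of the origin. The digital orbit stays within $O(2^{R+k}\varepsilon)$ of that orbit. In this region $DT=\lambda\,\mathrm{Id}+O(2^{k-2R})$. So $r_{t+1}-\lambda r_t$ is a rounding error plus $O(2^{2k-R})$.

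*(C3).* In the same region $D\Phi^{-1}=\mathrm{Id}+O(2^{k-2R})$. Using (3), (5), $r_k=\lambda^k\xi+O(1)$ and $\lambda^{-k}\le\rho$, we obtain

$$\lambda^{-k}\Phi^{-1}(\hat z_k)=\lambda^{-K}\zeta_V+\varepsilon\big((\tau+s)V+\xi+O(\rho)\big).$$

For $k<t\le K$, the rounding at time $t$ changes $\lambda^{-t}\Phi^{-1}(\hat z_t)$ by $O(\lambda^{-t}\varepsilon)$. These changes add up to $O(\rho\varepsilon)$. With $E_0=\lambda^K\varepsilon\le2^{-4R}$, it follows that

$$\Phi^{-1}(\hat z_K)=\zeta_V+E_0\big((\tau+s)V+\xi+O(\rho)\big).$$

For the exact orbit, (5) gives directly

$$\Phi^{-1}(T^Kz^*)=\zeta_V+E_0\big(\tau V+\xi+O(\rho)\big).$$

Now make $j$ more steps. Their rounding errors are $O(\varepsilon)=O(\rho E_0)$. We have $H(\zeta_V)=0$ and $\langle\nabla H(\zeta_V),V\rangle=0$, so the key drops out of the linear term of $H$. The quadratic term is $O(E_0^2\,2^{2R+2b})=O(\rho E_0)$. At time $K+j$, both orbits therefore satisfy

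$$d=E_0\big(\langle\nabla H(\zeta_V),\xi\rangle+O(\rho)\big). \tag{6}$$

Their $v$-coordinates are within $c$ of $p$ and differ by $O(E_02^{R+b})=O(\rho)$. Since $|\xi|\le16$, Lemma 3 applies with $E$ a constant multiple of $E_0$.

Take $N=K+j+J$. As before, the lemma bounds every ideal orbit up to time $N$, and Proposition 1 completes the proof. ∎

### 5.3 Pseudo-Random Sequences

Take $n=0$, and let the diagonal be the only dividing line. Each run then outputs one bit, equal to 1 if $\hat x_N>\hat y_N$ and to 0 otherwise.

**Theorem 3.** *Assume LWE, and let $\lambda$ be admissible. For every polynomially bounded $m$, every test has negligible advantage between these $m$ bits and $m$ independent uniform bits.*

*Proof.* By (6) and the last claim of Lemma 3, an ideal run satisfies

$$d_N=(-1)^J\kappa'\big(\langle\nabla H(\zeta_V),\xi\rangle+O(\rho)\big),$$

with $\kappa'$ between two positive constants.

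Given the public data, $\langle\nabla H(\zeta_V),\xi\rangle$ is a sum of independent centred uniform variables, and one of them has width bounded below. It is therefore symmetric and has bounded density. So the ideal bits are independent and have bias $O(\rho)$.

The same formula shows that $|d_N|\le2^{-b}$ has probability $O(2^{-b})$. At time $N$ the orbit is within $O(c)$ of $P4$, and thus away from $\partial\Omega$. Hence $\delta=O(2^{-b})$, and Theorem 2 gives the result. ∎

The bit is a macroscopic effect of round-off. In exact arithmetic, (6) holds with $\xi=0$, and every key is still within $O(\rho)$ of the diagonal at time $N$.

### 5.4 Key space size and computational cost

The key is a uniform string of $b$ bits, and everything else may be published. For a keystream of arbitrary polynomial length, take $m=2b$. In each round, emit $b$ of the bits and use the other $b$ as the next key, keeping the same public data. The usual hybrid argument [19, §3.3] shows that the stream is pseudo-random.

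Each bit costs $O(b^3)$ iterations on words of $O(b^3)$ bits. The constants have not been optimized and are very large. The generator is far slower than that of [1].

## 6 Role of Symmetry: Swapping and Mixing

Both $T$ and the rounding commute with $\sigma$, and System B is $\sigma\circ T$. So an orbit of System B, or an orbit with symmetry-swaps inserted, equals $\sigma^{i_t}(\hat z_t)$. Here $\hat z_t$ is the orbit of System A, and $i_t$ counts the swaps made so far. The same identity holds for exact orbits.

For a partition symmetric under $\sigma$, swapping therefore only relabels the cells. Theorems 2 and 3 consequently hold for System B. They also hold under any efficient swapping rule that depends on time, on the cells already observed and on a second independent key.

Now take the four cells of [1], cut out by the diagonal and its perpendicular through $P4$. Label them by pairs of bits, giving mirror cells complementary labels. Sample a single orbit every $P$ steps, obtaining labels $(X_i,Y_i)$. The mixing rule of [1,2] is

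$$O_i=\begin{cases}X_i\oplus Y_{i-1}&\text{if }Y_{i-2}=0,\\ Y_i\oplus Y_{i-1}&\text{if }Y_{i-2}=1.\end{cases}$$

**Corollary.** *Assume LWE, and let $\lambda$ be admissible. Suppose that, given the public data, the ideal labels are within statistical distance $\delta'$ of a sequence in which each label, conditionally on the earlier ones, is as likely as its complement. Then every test has advantage at most $\delta+\delta'$, plus a negligible term, between the bits $O_i$ of a single digital orbit and uniform bits.*

*Proof.* Once the earlier labels are fixed, complementing $(X_i,Y_i)$ complements $O_i$. For the comparison sequence, each $O_i$ is therefore uniform given all earlier outputs. Apply Theorem 2 with $m=1$. ∎

Independent samples of any $\sigma$-invariant distribution satisfy the conditional symmetry. The particular visiting rates of 40% and 10% in [1] thus play no part in this argument.

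We do not prove that $\delta$ and $\delta'$ are small for long orbits of System A. That is a question about the exact real map, and a small $\delta'$ cannot be expected where an attracting cycle captures the orbit. Theorem 3 avoids the question by restarting for each bit.

## 7 Conclusions

Finite precision is usually regarded as the weakness of a chaotic PRBG. When the keys lie along a stable manifold, it supplies the security instead. Under LWE, round-off expands a short key into an effectively random initial condition, and a saddle brings that randomness up to the scale of a coarse partition.

This gives a secure generator from the maps of [1], for almost all parameters in their stated range. It also reduces the security of the single-orbit scheme of [1], with keys of the form (1), to a statement about exact orbits that involves neither keys nor arithmetic.

The theorems require the initial points constructed above and a word length that grows polynomially with the key. They make no claim about arbitrary initial points in 32-bit or 64-bit arithmetic. Reducing the precision and verifying the hypothesis of the Corollary remain open.
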